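\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Pe}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the geometric law for Langevin dynamics\\ with a tilted periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a damped particle in a periodic potential, tilted so that consecutive maxima are joined by heteroclinic orbits, and driven by a white noise of intensity $\eps$. A theorem of Carinci and Luckhaus says that the probability of passing exactly $k$ barriers lies between $(\frac12-c\eps^\theta)^{k+1}$ and $(\frac12+c\eps^\theta)^{k+1}$. We give a short proof, uniform in $k$. It rests on an exact linear equation for the distance from the heteroclinic orbit and on It\^o's formula for a few explicit functions.
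\end{abstract}

\section{Introduction}

A Josephson junction under a constant current and a pendulum under a constant torque are both described, in contact with a heat bath, by the Langevin equation
\begin{equation}\label{sde}
dx=p\,dt,\qquad dp=-\big(\ga p+V'(x)\big)\,dt+\eps\,dw ,
\end{equation}
where $\ga>0$ is the viscosity, $w$ is a Brownian motion and $V$ is a periodic potential with a tilt $\alpha$ (see e.g.\ \cite{Ri,CY}). Running solutions appear at a critical tilt $\alpha_\ga$. Carinci and Luckhaus \cite{CL} showed that at this tilt, for small noise, the number of barriers passed is almost geometric with parameter $1/2$. Their proof uses two Gaussian approximations, one near the saddles and one around a deterministic orbit chosen anew in each well. Most of it is devoted to these orbits, to the variances and to the linearization errors.

The problem also belongs to the theory of noisy saddles and heteroclinic networks \cite{Ki,SH,Ba}. There a fixed finite chain of saddles is treated by smooth linearization or normal forms, which give convergence in law \cite{Ba,AB}, and by Malliavin calculus for finer asymptotics \cite{BCP}. We know of no derivation of the bounds of \cite{CL} from that theory.

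In this paper we prove those bounds without approximating the process. The distance from the heteroclinic orbit satisfies a single linear equation, with no remainder, both between the saddles and across them. The crossing probability then comes from one application of It\^o's formula. A supermartingale controls the rare excursions to high energy, so that no additive error appears in the iteration and the threshold on $\eps$ does not depend on $k$. Apart from basic stochastic calculus we use only the stable manifold theorem.

Several ideas are borrowed. The stopping times, and a linearized version of our variable $r$, are from \cite{CL}. Our test function is the error function profile of formal boundary layer theory \cite{ML,MST}. Reading the exit point off the time spent near a saddle is the mechanism of \cite{SH,Ba,CL}. The final iteration is a drift argument of Foster--Lyapunov type \cite{MT}.

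\subsection*{Deterministic orbits}

As in \cite{CL}, let $V(x)=\cos(x-x_\alpha)-\alpha(x-x_\alpha)$ with $x_\alpha=\arcsin\alpha$. For $\eps=0$ the points $(2k\pi,0)$ are saddles of \eqref{sde}. At the critical tilt $\alpha=\alpha_\ga\in(0,1)$ each saddle is joined to the next by an orbit in $\{p>0\}$. Together these orbits form the graph of a continuous $2\pi$-periodic function $\wp\ge0$, which vanishes exactly on $2\pi\mathbb Z$ and satisfies
\begin{equation}\label{orbit}
(\wp^2/2)'=-V'-\ga\wp .
\end{equation}

\subsection*{The problem}

We fix $\ga$ small, take $\alpha=\alpha_\ga$, and start \eqref{sde} from $(-\pi,\wp(-\pi))$. We want the law of the number of saddles passed before the particle is first turned back.

\subsection*{Notation}

We set $\ell=\ln(1/\eps)$. The letter $C$ denotes positive constants which may change from line to line. We write $f=\Oh(g)$ for $|f|\le Cg$, and $f\asymp g$ for $g/C\le f\le Cg$. All estimates are meant for $\eps<\eps_0$. The constants and $\eps_0$ depend only on $\ga$ and on the exponent $\nu$ below.

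\subsection*{Basic parameters}

The eigenvalues at a saddle are the roots $\la>0$ and $-\mu<0$ of $s^2+\ga s=\sqrt{1-\alpha^2}$. Thus $\mu=\la+\ga$, and we set $\theta=\mu/\la-1>0$. The smallness of $\ga$ is used only through
\begin{equation}\label{small}
\theta<1\qquad\text{and}\qquad\max\wp<2\pi\la .
\end{equation}
These do hold for small $\ga$. Indeed, integrating \eqref{orbit} gives $\wp^2\le4+4\pi<25$ and $2\pi\alpha=\ga\int_0^{2\pi}\wp$, so that $\alpha\to0$, $\la\to1$ and $\theta\to0$ as $\ga\to0$.

\subsection*{Stopping times}

Let
\begin{equation}\label{nu}
\eta=\eps^\nu,\qquad\frac{\theta}{1+\theta}<\nu<\frac12 .
\end{equation}
This contains the range $(1+\theta)^2/(3+2\theta)<\nu<1/2$ of \cite{CL}. For every fixed $j$ we have
\begin{equation}\label{scales}
\eps\,\ell^j=o(\eta^2),\qquad \eta^2\le\eta^{1+\theta},\qquad\eta^{1+\theta}\ell^j=o(\eps^\theta).
\end{equation}
The unstable and stable coordinates at the $k$-th saddle are
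$$z_k=p+\mu(x-2k\pi),\qquad v_k=p-\la(x-2k\pi).$$
We set $T_0=0$ and, for $k\ge0$,
$$S_k=\inf\{t\ge0:\ v_k(t)\le\eta\},\qquad T_{k+1}=\inf\{t\ge S_k:\ |z_k(t)|\ge\eta\}.$$

\subsection*{The Result}

The number of barriers passed is
$$\cN=\inf\{k\ge0:\ T_{k+1}<\infty,\ z_k(T_{k+1})<0\}.$$

\begin{thm}[{\cite[Theorem 1.1]{CL}}]\label{main}
There exist $c,\eps_0>0$ such that, for all $\eps<\eps_0$ and all $k\ge0$,
$$\Big(\frac12-c\eps^\theta\Big)^{k+1}\le\Pe\{\cN=k\}\le\Big(\frac12+c\eps^\theta\Big)^{k+1}.$$
\end{thm}

Letting $\eps\to0$, and summing the lower bounds, we obtain the following.

\begin{coro}
As $\eps\to0$, $\Pe\{\cN=k\}\to2^{-k-1}$ and $\Pe\{\cN<\infty\}\to1$.
\end{coro}

\section{Definitions}

\subsection*{A single passage}

By periodicity it is enough to study the saddle at $2\pi$. We write
$$y=x-2\pi,\qquad z=z_1,\qquad v=v_1,\qquad S=S_1,\qquad T=T_2,$$
and denote by $\Pe_Y$ the law of \eqref{sde} started from a point $Y$ with $v>\eta$. The outcome of the passage is described by the events $\Gamma^\pm$ and the shifted exit point $Y'$:
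$$\Gamma^\pm=\{T<\infty,\ \pm z(T)>0\},\qquad Y'=(y(T),p(T)).$$

Let $\Lambda=\{S<\infty,\ |z(S)|<\eta\}$. Outside $\Lambda$ we have $T=S$. On $\Lambda$,
\begin{equation}\label{box}
|y|\le\frac{2\eta}{\la+\mu}\qquad\text{during }[S,T].
\end{equation}
This holds at time $S$ because $(\la+\mu)y=z-v$. It persists because $\dot y=z-\mu y$, $|z|\le\eta$ and $\eta/\mu\le2\eta/(\la+\mu)$. Hence in all cases
\begin{equation}\label{vlow}
v\ge-3\eta\qquad\text{during }[0,T].
\end{equation}

Since $v_{k+1}=v_k+2\pi\la$, it follows that $T_k\le S_k$ for the original process, so the passages take place one after another. Define
$$A_k=\{T_j<\infty,\ z_{j-1}(T_j)>0\text{ for }1\le j\le k\},\qquad Y_k=\big(x(T_k)-2(k-1)\pi,\ p(T_k)\big).$$
By the strong Markov property, on $A_k$ and given the past up to $T_k$, the next passage has law $\Pe_{Y_k}$ after a shift. We have $Y_0=(\pi,\wp(\pi))$, and by \eqref{vlow} each $Y_k$ lies in
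$$\cH=\{Y_0\}\cup\{(x,p):\ p\ge\la x-3\eta\}.$$

\subsection*{Dynamics near the heteroclinic orbit}

We need three functions of $x$, independent of $\eps$. They are constructed in Section \ref{sec:det}.

\begin{lemma}\label{det}
For some $d>0$ the restriction of $\wp$ to $[0,2\pi]$ has a smooth extension $h$ to $[-d,2\pi+d]$, with $h'(0)=\la$, $h'(2\pi)=-\mu$ and
$$ha=-V',\qquad\text{where } a:=\ga+h'.$$
Moreover there are positive smooth functions $g$ on $(0,2\pi)$ and $m$ on $(0,2\pi+d]$ such that
\begin{align}
hg'&=ag,& g&\asymp x^{1+\theta}(2\pi-x)^{1/(1+\theta)},& \int_0^{2\pi}\frac{g^2}{h}\,dx&<\infty,\label{g}\\
hm'&=am+\tfrac12m^3,& m&\asymp x^{1+\theta},& |m'|&\le Cx^\theta.\label{m}
\end{align}
\end{lemma}

Our basic variables are
$$r(x,p)=p-h(x),\qquad\xi(x,p)=\frac{m(x)\,r(x,p)}{\eps}.$$
The drift of $r$ is $-\ga p-V'-h'p=-ap+ah$. So, as long as $x\in[-d,2\pi+d]$, we have exactly
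\begin{equation}\label{r}
\dot x=h(x)+r,\qquad dr=-a(x)\,r\,dt+\eps\,dw .
\end{equation}
If also $x>0$, then \eqref{m} gives $d\xi=(\frac12m^2\xi+m'r^2/\eps)\,dt+m\,dw$. Let $\Phi$ be the standard normal distribution function. Since $\Phi''(\xi)=-\xi\Phi'(\xi)$, the It\^o correction cancels the first term of the drift:
\begin{equation}\label{key}
d\Phi(\xi)=\Phi'(\xi)\,\frac{m'r^2}{\eps}\,dt+\Phi'(\xi)\,m\,dw .
\end{equation}
We will see that the remaining drift is small, so that $\Phi(\xi)$ is nearly the crossing probability, when the process starts from the good set
$$\cG=\{\delta\le x\le\pi,\ |r|\le\rho,\ |\xi|\le1\},\qquad\delta=\frac{\eta}{2(\la+\mu)},\qquad\rho=\frac{\eps\ell^3}{\eta}.$$
Notice that $Y_0\in\cG$, $\xi(Y_0)=0$ and, by \eqref{scales}, $\rho=o(\eta/\ell)$.

\subsection*{Dynamics far from the heteroclinic orbit}

On the whole plane we use the excess energy
$$D=\tfrac12\big(p^2-\wp(x)^2\big)\ \text{ if }p>\wp(x),\qquad D=0\ \text{ otherwise}.$$
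We denote by $H$ the event that, at some finite time $t\le T$, we have $x\ge0$ and $D\ge\eps\ell^2$.

\section{Proof of the main result}

Here we deduce Theorem \ref{main} from three estimates on a single passage, which are proved in Sections \ref{sec:energy} and \ref{sec:err}. The first says that a passage from a good point is almost fair and leaves a bias of order $\eps^\theta$ for the next one.

\begin{prop}\label{fair}
For $Y\in\cG$,
\begin{gather}
\big|\Pe_Y(\Gamma^\pm)-\tfrac12\big|\le C\big(|\xi(Y)|+\eps^\theta\big),\label{coin}\\
\E_Y\big[\,|\xi(Y')|\,;\ \Gamma^+,\ Y'\in\cG\,\big]\le C\eps^\theta.\label{memory}
\end{gather}
\end{prop}

The other two control the exit points that are not good.

\begin{prop}\label{bad}
For $Y\in\cH$, $\ \Pe_Y(\Gamma^+,\ Y'\notin\cG)\le\Pe_Y(H)+C\eps^\theta$.
\end{prop}

\begin{prop}\label{energy}
There exist a number $B\asymp\ell$ and a constant $n$ such that the function $U=\exp(Bx+D/\eps)$ satisfies
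$$\E_Y\big[U(x(\sigma),p(\sigma))\,;\ \sigma<\infty\big]\le2\big(U(Y)+\eps^{-n}\big)$$
for every $Y\in\cH$ and every stopping time $\sigma\le T$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{main}.}
We increase $n$ so that $U(Y_0)=e^{\pi B}\le\eps^{-n}$, and define
$$W=|\xi|\,\one_{\cG}+8\cdot\one_{\cG^c}+\eps^{n+1}U .$$
Proposition \ref{energy}, applied at time $T$ and at the minimum of $T$ and the hitting time of $\{x\ge0,\ D\ge\eps\ell^2\}$, gives
$$\E_Y[U(Y');\Gamma^+]\le2e^{-2\pi B}\big(U(Y)+\eps^{-n}\big),\qquad\Pe_Y(H)\le2e^{-\ell^2}\big(U(Y)+\eps^{-n}\big).$$
We combine these with \eqref{memory} and Proposition \ref{bad}. For $Y\notin\cG$ we replace \eqref{memory} by the bound $|\xi|\one_\cG\le1$. This yields
$$\E_Y[W(Y');\Gamma^+]\le\one_{\cG^c}(Y)+C\eps^\theta+\big(16e^{-\ell^2}+2e^{-2\pi B}\eps^{n+1}\big)\big(U(Y)+\eps^{-n}\big).$$
The first bracket is at most $\eps^{n+1}/8$. Recalling \eqref{coin}, we find $C_0\ge1$ such that, for all $Y\in\cH$,
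\begin{equation}\label{drift}
\big|\Pe_Y(\Gamma^\pm)-\tfrac12\big|\le C_0\big(W(Y)+\eps^\theta\big),\qquad\E_Y[W(Y');\Gamma^+]\le\tfrac18W(Y)+C_0\eps^\theta .
\end{equation}

Let $c=C_0(8C_0+1)$ and take $\eps_0$ so small that $c\eps_0^\theta\le1/4$. Set
$$u_k=\E[W(Y_k)\mid A_k],\qquad q_k^\pm=\E[\Pe_{Y_k}(\Gamma^\pm)\mid A_k].$$
We have $u_0\le\eps$. Suppose that $\Pe(A_k)>0$ and $u_k\le8C_0\eps^\theta$. Then \eqref{drift} gives
\begin{equation}\label{q}
|q_k^\pm-\tfrac12|\le c\eps^\theta .
\end{equation}
In particular $\Pe(A_{k+1}\mid A_k)=q_k^+\ge1/4$, and therefore $u_{k+1}\le4(u_k/8+C_0\eps^\theta)\le8C_0\eps^\theta$. By induction \eqref{q} holds for every $k$. The theorem follows, since $\Pe\{\cN=k\}=q_0^+\cdots q_{k-1}^+\,q_k^-$. \qed

\section{Deterministic paths}\label{sec:det}

We use the stable manifold theorem in the following form \cite[Section 2.7]{Pe}. At an equilibrium of a smooth planar vector field with eigenvalues of opposite signs, the local stable and unstable sets are smooth, locally invariant curves through the equilibrium, tangent to the corresponding eigenvectors.

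\medskip
\noindent{\bf Proof of Lemma \ref{det}.}
The graph of $\wp$ over $(0,2\pi)$ is a branch of the unstable curve of $(0,0)$, whose slope is $\la$, and of the stable curve of $(2\pi,0)$, whose slope is $-\mu$. Continuing it along these two curves we get $h$, and invariance means $ha=-V'$. In particular
\begin{equation}\label{ends}
a(0)=\mu,\qquad a(2\pi)=-\la,\qquad h\asymp x(2\pi-x)\ \text{ on }(0,2\pi).
\end{equation}

Let $g(x)=\exp\int_\pi^x a/h$. Then \eqref{g} follows from
$$\frac ah=\frac{1+\theta}{x}-\frac1{(1+\theta)(2\pi-x)}+\Oh(1).$$

For $s=m^{-2}$ the equation in \eqref{m} becomes $hs'=-2as-1$. The planar system $\dot x=h(x)$, $\dot s=-2a(x)s-1$ has a saddle at $(2\pi,1/(2\la))$, with eigenvalues $-\mu$ and $2\la$ and a vertical unstable direction. Its stable curve is thus the graph of a positive smooth solution $s$ near $2\pi$. The equation is linear, so after decreasing $d$ this solution extends to $(0,2\pi+d]$. On $(0,2\pi)$ we have $(g^2s)'=-g^2/h$, and $g^2s\to0$ at $2\pi$. Hence
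$$g^2s=\int_x^{2\pi}\frac{g^2}{h}.$$
The right side is positive, and is $\asymp1$ on $(0,\pi]$. So $m=s^{-1/2}\asymp x^{1+\theta}$. Finally $|m'|\le Cm/h\le Cx^\theta$ on $(0,\pi]$, while $m'$ is bounded on $[\pi,2\pi+d]$. \qed

\section{Estimate of the energy}\label{sec:energy}

Let $L=p\,\partial_x-(\ga p+V')\,\partial_p+\frac12\eps^2\partial_p^2$ be the generator. On $\{D>0\}$, \eqref{orbit} gives $LD=\frac12\eps^2-\ga p(p-\wp)$, whence
\begin{equation}\label{LD}
\tfrac12\eps^2-2\ga D\le LD\le\tfrac12\eps^2-\ga D .
\end{equation}
This makes $U$ superharmonic above a thin strip along the graph of $\wp$. We compensate for the strip by subtracting a subharmonic function.

\medskip
\noindent{\bf Proof of Proposition \ref{energy}.}
Choose $\kappa>0$ such that $\kappa s/(1+s)+3/s^2\ge6\ga+1$ for all $s>0$, and let
$$b(x)=\kappa\int_0^x\frac{du}{\wp(u)+\eps},\qquad B=\frac{b(2\pi)}{2\pi}.$$
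Then $B\asymp\ell$ by \eqref{ends}, and $|b(x)-Bx|\le2\pi B$ by periodicity. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
$$F_1=e^{b(x)}D^3,\qquad F_2=\chi(D/\eps)\,U .$$
Both have continuous derivatives $\partial_x$, $\partial_p$, $\partial_p^2$ on the plane, so It\^o's formula applies to them.

On $\{D>0\}$ we have $\wp\le p$ and $2D\le p^2$. By \eqref{LD},
$$\frac{LF_1}{F_1}\ge b'p+\frac{3LD}{D}\ge\frac{\kappa p}{p+\eps}+\frac{3\eps^2}{p^2}-6\ga\ge1 .$$
Thus $LF_1\ge F_1\ge0$ everywhere. On $\{D>2\eps\}$, since $p^2\le2D+C$,
$$\frac{LF_2}{F_2}=Bp+\frac{LD}{\eps}+\frac{p^2}2\le C\ell(1+D)-\frac{\ga D}{\eps}.$$
Hence $LF_2\le0$ outside the strip $\{\eps\le D\le K\eps\ell\}$, for a suitable constant $K$. Inside the strip
$$LF_2\le C\ell\,\eps^{-K}e^{Bx}\qquad\text{and}\qquad F_1\ge\eps^3e^{-2\pi B}e^{Bx}.$$
As $B\le C\ell$, there is a constant $j$ such that $F=F_2-\eps^{-j}F_1$ satisfies $LF\le0$ on the whole plane.

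Clearly $F\le U$. In the other direction,
$$\tfrac12U-F\le e^{Bx}\Big[\big(\tfrac12-\chi(D/\eps)\big)e^{D/\eps}+\eps^{-j}e^{2\pi B}D^3\Big].$$
For $D\ge1$ the bracket is negative. For $D\le1$ it is at most $e^2+\eps^{-j}e^{2\pi B}$; in this case $p\le C$, so $x\le C$ up to time $T$ by \eqref{vlow}. Hence $F+\eps^{-n}\ge U/2$ up to time $T$, for some constant $n$. The process $F+\eps^{-n}$ stopped at $T$ is therefore a nonnegative supermartingale. Optional stopping and Fatou's lemma give the claim. \qed

\section{Estimate of errors}\label{sec:err}

It remains to prove Propositions \ref{fair} and \ref{bad}.

\subsection*{Errors in the stable interval}

Let $Y=(x_0,p_0)\in\cG$, $r_0=r(Y)$ and $\xi_0=\xi(Y)$. The solution of \eqref{r} is given by
\begin{equation}\label{duhamel}
G(t)\,r(t)=g(x_0)r_0+\eps M(t),\qquad G(t)=g(x_0)\,e^{\int_0^ta(x)\,ds},\qquad M(t)=\int_0^tG\,dw .
\end{equation}
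By \eqref{g} and \eqref{m},
\begin{equation}\label{init}
g(x_0)|r_0|\asymp x_0^{1+\theta}|r_0|\asymp\eps|\xi_0| .
\end{equation}
Let $\tau=\inf\{t:|w(t)|\ge\ell^2\}$ and $I=[\delta,2\pi-\delta]$.

\begin{lemma}\label{stable}
Let $Y\in\cG$. Then $S\wedge\tau\le C\ell$ and $\Pe_Y\{\tau\le S\}\le\eps$. During $[0,S\wedge\tau]$ we have $x\in I$ and
\begin{equation}\label{tube}
\dot x\asymp h(x),\qquad G\asymp g(x),\qquad|r|\le C\eps\,\frac{|\xi_0|x^{-1-\theta}+\ell^3}{2\pi-x}\le C\rho .
\end{equation}
On $\{S<\tau\}$ the event $\Lambda$ occurs and $G(S)\asymp\eta^{1/(1+\theta)}$.
\end{lemma}

\noindent{\bf Proof.}
We stop the process at $S\wedge\tau$, or earlier if $x$ leaves $I$ or $|r|$ reaches $\eta/\ell$. Since $h\ge\eta/C$ on $I$, until then $h/2\le\dot x\le2h$. So $x$ increases, and the elapsed time is at most $2\int_Idx/h\le C\ell$. The point $2\pi-\delta$ is not reached, because there we would have $v=h+r+\la\delta=\eta/2+o(\eta)<\eta$. Next, by \eqref{g} and \eqref{r},
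$$\Big|\ln\frac{g(x)}{G}\Big|=\Big|\int_0^t\frac{ar}{h}\,ds\Big|\le\frac{C\eta}{\ell}\int_I\frac{dx}{h^2}\le\frac C\ell ,$$
so $G\asymp g(x)\le Cx^{1+\theta}$. Integrating by parts and using the monotonicity of $x$,
$$|M(t)|=\Big|G(t)w(t)-\int_0^taGw\,ds\Big|\le C\ell^3x(t)^{1+\theta}.$$
With \eqref{duhamel} and \eqref{init} this gives the first bound on $|r|$ in \eqref{tube}. For $x\le\pi$ the second bound follows from $\eps|\xi_0|x^{-1-\theta}\le C|r_0|$. For $x\ge\pi$ it follows from $|\xi_0|\le1$ and $2\pi-x\ge\delta$. Since $C\rho<\eta/\ell$, the process is in fact not stopped before $S\wedge\tau$.

Consequently $\Pe_Y\{\tau\le S\}\le\Pe_Y\{\tau\le C\ell\}\le2e^{-\ell^3/C}\le\eps$. If $S<\tau$, then at time $S$ we have $h(x)+\la(2\pi-x)=\eta-r$. So $2\pi-x\asymp\eta$ and $z=r+\Oh(\eta^2)=o(\eta)$, which proves the last claim. \qed

\subsection*{Errors in the critical interval}

Now the starting point is any $Y$ with $v>\eta$. Let $\tilde r=r(y,p)$ be the distance from the next heteroclinic orbit, so that $\tilde r(T)=r(Y')$. On $\Lambda$, by \eqref{box} and Lemma \ref{det}, during $[S,T]$ we have
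\begin{equation}\label{near}
r=z+\Oh(\eta^2),\quad\tilde r=v+\Oh(\eta^2),\quad a(x)=-\la+\Oh(\eta),\quad a(y)=\mu+\Oh(\eta).
\end{equation}

\begin{lemma}\label{critical}
We have $\E_Y[T-S;\Lambda]\le C\ell$. On $\Lambda$ we can write $r(Y')=R+\eps Z$, where
\begin{equation}\label{RZ}
0\le R\le C\eta\,e^{(1+\theta)\int_S^Ta(x)\,dt}+\eps\qquad\text{and}\qquad\E_Y[Z^2;\Lambda]\le C\ell .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
The function $f(s)=\ln(1+\la s^2/3)$ satisfies $sf'\ge0$ and $\frac\la2sf'+\frac12f''\ge\frac\la3$. During $[S,T]$ we have $-a(x)\ge\la/2$, so by \eqref{r} the process $f(r/\eps)$ has drift at least $\la/3$. It stays in $[0,C\ell]$, and optional stopping gives the first claim.

Since $(y,p)$ also solves \eqref{sde}, we have $d\tilde r=-a(y)\tilde r\,dt+\eps\,dw$. Thus $r(Y')=R+\eps Z$ with $Z=\zeta(T)$ and
$$R=\tilde r(S)\,e^{-\int_S^Ta(y)\,dt},\qquad d\zeta=-a(y)\zeta\,dt+dw,\qquad\zeta(S)=0 .$$
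The drift of $\zeta^2$ is at most $1$, so $\E_Y[Z^2;\Lambda]\le\E_Y[T-S;\Lambda]$. By \eqref{near}, $0<\tilde r(S)\le2\eta$ and $-a(y)=(1+\theta)a(x)+\Oh(\eta)$. This gives the bound on $R$ when $T-S\le1/\eta$. Otherwise $R\le2\eta e^{-\mu/(2\eta)}\le\eps$. \qed

\subsection*{Conclusion of the proofs}

\noindent{\bf Proof of Proposition \ref{fair}.}
Let $\sigma$ be the stopping time equal to $T$ on $\{S<\tau\}$ and to $\tau$ otherwise. By the two lemmas, $\E_Y\sigma\le C\ell$. We integrate \eqref{key} over $[0,\sigma]$. The stochastic integral has a bounded integrand, hence mean zero.

Where $x\ge\pi$, the drift in \eqref{key} is
$$\eps\,m'm^{-2}\,\xi^2\Phi'(\xi)=\Oh(\eps).$$
The times with $x\le\pi$ precede $S\wedge\tau$, and there $dt\le C\,dx/x$. By \eqref{m} and \eqref{tube}, they contribute in absolute value at most
$$C\eps\int_{x_0}^\pi\big(\xi_0^2\,x^{-2-2\theta}+\ell^6\big)\,x^{\theta-1}\,dx\le C\eps\,\xi_0^2\,x_0^{-2-\theta}+C\eps\ell^6\le C|\xi_0|+C\eps\ell^6 .$$
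In the last step we used $\eps|\xi_0|x_0^{-2-\theta}\le C|r_0|/x_0\le C$. Since $|\Phi(\xi_0)-\frac12|\le|\xi_0|$, we obtain
$$\E_Y\Phi(\xi(\sigma))=\tfrac12+\Oh\big(|\xi_0|+\eps\ell^6\big).$$
The event $\{S<\tau\}$ has probability at least $1-\eps$. On it, $T$ is a.s.\ finite and $r(T)=\pm\eta+\Oh(\eta^2)$ on $\Gamma^\pm$. So there $|\xi(T)|\ge\eta/(C\eps)$ and $|\Phi(\xi(T))-\one_{\Gamma^+}|\le\eps$. By \eqref{scales} this proves \eqref{coin}, for both signs.

We turn to \eqref{memory}. The event $\{\tau\le S\}$ contributes at most $\eps$, so assume $S<\tau$. Since $|r(T)|\ge\eta/2$, \eqref{duhamel} and \eqref{init} give $G(T)\le C\eps(1+|M(T)|)/\eta$. Using \eqref{RZ}, $G(S)^{1+\theta}\asymp\eta$ and $\theta<1$, we get
$$R\le C\eta\Big(\frac{G(T)}{G(S)}\Big)^{1+\theta}+\eps\le C\Big(\frac\eps\eta\Big)^{1+\theta}\big(1+M(\sigma)^2\big)+\eps .$$
If $Y'\in\cG$, then $0<y(T)\le C\eta$ by \eqref{box}, and therefore
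$$|\xi(Y')|\le\frac{C\eta^{1+\theta}}{\eps}\,|R+\eps Z|\le C\eps^\theta\big(1+M(\sigma)^2\big)+C\eta^{1+\theta}(1+|Z|).$$
By \eqref{tube}, and since $G(t)\le Ce^{-\la(t-S)/2}$ during $[S,T]$,
$$\E_YM(\sigma)^2=\E_Y\int_0^\sigma G^2\,dt\le C\int_0^{2\pi}\frac{g^2}h\,dx+C\le C .$$
Now \eqref{memory} follows from \eqref{RZ} and \eqref{scales}. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{bad}.}
If $Y\in\cH$ has $x>2\pi$, then $p\ge2\pi\la-3\eta$, and by \eqref{small} the event $H$ occurs at time $0$. So we assume that $x\le2\pi$ initially.

On $\Gamma^+\setminus\Lambda$ we have $z(S)\ge\eta=v(S)$, hence $y(S)\ge0$. Thus $x=2\pi$ at some time $t\le S$. At that time $p=v\ge\eta$, so $D\ge\eta^2/2$ and $H$ occurs.

On $\Gamma^+\cap\Lambda$ we have $z(T)=\eta$. We use \eqref{near} at time $T$ and distinguish three cases.
\begin{itemize}
\item If $|r(Y')|\le\rho$, then $v=o(\eta)$, so $y=(2+o(1))\delta$ and $|\xi(Y')|\le C\eta^\theta\ell^3\le1$. Hence $Y'\in\cG$.

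\item If $r(Y')>\rho$, then $v\ge-C\eta^2$, so $p=(\la z+\mu v)/(\la+\mu)\ge\eta/C$. The difference $p-\wp(x)$ equals $r(Y')$ if $y\ge0$, and $r=\eta+\Oh(\eta^2)$ if $y<0$. In both cases it exceeds $\rho$. Hence $D\ge p\rho/2\ge\eps\ell^3/C$, and $H$ occurs.

\item If $r(Y')<-\rho$, then $Z<-\ell^3/\eta$, because $R\ge0$. By \eqref{RZ} and Chebyshev's inequality this has probability at most $C\eta^2\le C\eps^\theta$. \qed
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AB} S. A. Almada Monter, Y. Bakhtin, \emph{Normal forms approach to diffusion near hyperbolic equilibria}, Nonlinearity 24 (2011), 1883--1907.

\bibitem{Ba} Y. Bakhtin, \emph{Noisy heteroclinic networks}, Probab. Theory Related Fields 150 (2011), 1--42.

\bibitem{BCP} Y. Bakhtin, H.-B. Chen, Z. Pajor-Gyulai, \emph{Rare transitions in noisy heteroclinic networks}, arXiv:2205.00326 (2022).

\bibitem{CL} G. Carinci, S. Luckhaus, \emph{Langevin dynamics with a tilted periodic potential}, arXiv:1208.1651 (2012).

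\bibitem{CY} L. Cheng, N. K. Yip, \emph{The long time behavior of Brownian motion in tilted periodic potentials}, Physica D 297 (2015), 1--32.

\bibitem{Ki} Y. Kifer, \emph{The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point}, Israel J. Math. 40 (1981), 74--96.

\bibitem{ML} M. Mangel, D. Ludwig, \emph{Probability of extinction in a stochastic competition}, SIAM J. Appl. Math. 33 (1977), 256--266.

\bibitem{MST} B. J. Matkowsky, Z. Schuss, C. Tier, \emph{Diffusion across characteristic boundaries with critical points}, SIAM J. Appl. Math. 43 (1983), 673--695.

\bibitem{MT} S. P. Meyn, R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, Springer, 1993.

\bibitem{Pe} L. Perko, \emph{Differential Equations and Dynamical Systems}, 3rd ed., Springer, 2001.

\bibitem{Ri} H. Risken, \emph{The Fokker--Planck Equation}, 2nd ed., Springer, 1989.

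\bibitem{SH} E. Stone, P. Holmes, \emph{Random perturbations of heteroclinic attractors}, SIAM J. Appl. Math. 50 (1990), 726--743.

\end{thebibliography}

\end{document}
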